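# Arbitrary atomic chains with side coupled quantum dots: absolutely continuous bands without commuting transfer matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Side coupled quantum dots are known to produce absolutely continuous bands in aperiodic chains built from special blocks whose transfer matrices commute. We prove that no special structure of the chain is needed. For any bounded site energies and any bounded hoppings $t_n\ge t_->0$, one suitably tuned dot per site turns any prescribed energy interval of length at most $t_-/10$ into an isolated, purely absolutely continuous band with ballistic transport. The width is optimal up to a numerical factor. With two dots per site, a chain with uniform hopping and arbitrary site disorder recovers the entire clean band, apart from an arbitrarily small central window. Arbitrarily weakly coupled dots on any set of sites with bounded gaps also produce a band. This covers the Fibonacci chain for all values of its parameters. The stability of the bands and the two terminal transport are discussed.

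## I. Introduction

An infinite one dimensional chain rarely conducts unless it is periodic. Uncorrelated disorder localizes its eigenstates, and Fibonacci order gives a singular continuous spectrum. Quantum dots attached from a side act as energy dependent potentials, and offer a way of changing this behavior without altering the chain itself.

Chakrabarti and Chattopadhyay [1] found a striking example. They took a Fibonacci backbone with equal site energies and hoppings $t_L<t_S$, and attached a dot of the same energy to each $\alpha$-site, that is, each site between two $L$ bonds. At the coupling $\lambda^2=t_S^2-t_L^2$, the transfer matrices of the two building blocks commute at every energy, and two absolutely continuous subbands appear. The mechanism has been extended to random arrangements, to loops threaded by a flux and to longer side clusters [2–4]. A related delocalization has been observed in photonic lattices [5]. All these constructions need a backbone made of a few special blocks. Generic aperiodic decorations are known, in the setting of metric graphs, to give a spectrum of zero measure instead [6].

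Other routes to delocalization have other limitations. Short range correlations [7] and inverse design around a chosen state [8] give extended states at selected energies. Long range correlations can open a transparent window in the lowest order of weak disorder theory [9,10]. Antireflection structures make a given finite sample transparent [11].

We ask whether dots can create an exact band of extended states in an infinite chain that is given in advance and has no structure at all. We prove that they always can.

1. One dot per site creates a band on any prescribed interval of length at most $t_-/10$, where $t_-$ is the weakest hopping. This width does not depend on the site energies or on the strongest hopping.
2. Two dots per site create two wide subbands. For uniform hopping their total width approaches $4t_-$, which is the largest value possible.
3. Arbitrarily weak couplings on a sparse set of sites, such as the $\alpha$-sites of Ref. [1], suffice for a narrow band.

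The price is that the couplings vary from site to site. We obtain them from a convergent iteration, which cancels backscattering to all orders and at all energies of the band together. The method uses two known ideas. One is the analytic continuation of Weyl functions through a reflectionless interval [12]. The other is Moser's use of adjustable parameters to remove the obstructions in a linearized equation [13].

Section II describes the model and proves the two lemmas on which everything rests. Section III contains the results and discusses stability and transmission. Section IV bounds the bandwidth from above, and Section V concludes.

## II. The model and the method

### A. The Hamiltonian

The backbone is

$$H_0=\sum_{n\in\mathbb Z}\epsilon_n|n\rangle\langle n|+\sum_{n\in\mathbb Z}t_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big).$$

We assume only that the real numbers $\epsilon_n$ are bounded and that $0<t_-\le t_n\le t_+$. A dot is an extra site of energy $e$, joined to one backbone site by a hopping $\lambda$. The number of dots per site and all their parameters are bounded. The full Hamiltonian is $H$.

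Folding the dots into the backbone gives

$$t_n\psi_{n+1}+t_{n-1}\psi_{n-1}=f_n(E)\psi_n,\qquad f_n=E-\epsilon_n-\sum_{\text{dots at }n}\frac{\lambda^2}{E-e}. \tag{1}$$

Fix a reference energy $E_0$ and a detuning $L>0$. For real $c$, a *dot of strength $c$* has level $e=E_0+L\,\mathrm{sgn}\,c$ and coupling $\lambda^2=L|c|$. It is decoupled if $c=0$, and we then put $e=E_0+L$. Its contribution to $f_n$ is

$$F_L(c)=c+\frac{c_+(E-E_0)}{L-(E-E_0)}+\frac{c_-(E-E_0)}{L+(E-E_0)},\qquad c_\pm=\max(\pm c,0). \tag{2}$$

### B. Metallic bands

We call a compact interval $K$ of positive length a *metallic band* of $H$ if the following hold.

**(a)** $K$ lies in the spectrum and has a gap on each side. The spectrum on $K$ is purely absolutely continuous, with multiplicity two.

**(b)** For $E$ in the interior of $K$, the transfer matrices of Eq. (1) between any two sites are bounded, uniformly in the sites and locally uniformly in $E$. The solutions decaying to the right and to the left at $E+i0$ carry a nonzero current and are complex conjugates of each other. In other words, the chain is reflectionless.

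**(c)** Transport is ballistic. For every normalized state $\psi$ with energies in $K$ and every $\varepsilon>0$, there is $V>0$ such that the weight of $e^{-iH\tau}\psi$ within distance $V\tau$ of the origin is at most $\varepsilon$ for all large times $\tau$.

### C. The decimation scheme

Decimating the odd sites of Eq. (1) gives a chain of the same form, with

$$\tilde t_j=\frac{t_{2j}t_{2j+1}}{f_{2j+1}},\qquad \tilde f_j=f_{2j}-\frac{t_{2j}^2}{f_{2j+1}}-\frac{t_{2j-1}^2}{f_{2j-1}}. \tag{3}$$

We introduce a variable $x(E)$ that maps $K$ onto $[-2,2]$, a factor $g=\gamma\,dx/dE$ with a constant $\gamma>0$, and real constants $\mu_j$. Put

$$\phi_j=\mu_j\psi_{2j},\qquad a_j=\frac{g\,\tilde t_j}{\mu_j\mu_{j+1}},\qquad b_j=x-\frac{g\,\tilde f_j}{\mu_j^2}. \tag{4}$$

The decimated equation becomes

$$(J\phi)_j:=a_j(x)\phi_{j+1}+a_{j-1}(x)\phi_{j-1}+b_j(x)\phi_j=x\phi_j. \tag{5}$$

Write $x=\zeta+\zeta^{-1}$ and fix $1<R\le2$. The annulus $R^{-1}\le|\zeta|\le R$ covers a filled ellipse around $[-2,2]$. Let $P$ project on the retained sites, let $Q=1-P$, and let $H_Q=QHQ$. We call the decimation *regular* if:

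- the retained sites have bounded gaps, and $|\mu_j|$ lies between two positive constants;
- $E(x)$ is analytic and one-to-one near the ellipse, and real for real $x$;
- $(E-H_Q)^{-1}$ is bounded for $x$ in the ellipse, and the dot levels stay a positive distance from these energies.

The Schur complement formula then reads

$$(E-H)^{-1}=Q(E-H_Q)^{-1}Q+g\,\Gamma\mu^{-1}(x-J)^{-1}\mu^{-1}\Gamma^{T}, \tag{6}$$

where $\Gamma=P+(E-H_Q)^{-1}QHP$. Since $H_Q$ splits into clusters of bounded size, $\Gamma$ has finite range. It is analytic in $E$, and $\Gamma\mu^{-1}$ maps solutions of Eq. (5) to solutions of $H\Psi=E\Psi$.

### D. Tuning the dots

For a perfect chain, $a_j=1$ and $b_j=0$, Eq. (5) has the solution $\phi_j=\zeta^j$. In general the ratio $v_j=\phi_{j+1}/\phi_j$ obeys

$$a_jv_j+\frac{a_{j-1}}{v_{j-1}}+b_j=\zeta+\zeta^{-1}. \tag{7}$$

We tune the dots so that Eq. (7) has a solution close to $\zeta$ that is analytic on the whole annulus.

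Let $\mathcal A$ be the space of sequences of Laurent series $y_j(\zeta)=\sum_m y_{j,m}\zeta^m$ with real coefficients and finite norm

$$\|y\|=\sum_{m\in\mathbb Z}R^{|m|}\sup_j|y_{j,m}|.$$

It is a Banach algebra under multiplication site by site. Shifts in $j$ preserve the norm, $\|\zeta^{\pm1}\|=R$, and $\|x\|=2R$. Bounded real sequences are the elements independent of $\zeta$. The norm of a pair or triple is the sum of the norms.

**Lemma 1.** *Put $\rho=(R-1)/20$ and $\vartheta=(R-1)^2/125$. Suppose that*

$$a_j=1+p_j+A_j,\qquad b_j=q_j+B_j,$$

*where the controls $p,q$ are real sequences that we may choose freely in the ball $\|(p,q)\|\le\rho$. Suppose that $A,B\in\mathcal A$, as functions of $(p,q)$ on this ball, have norms at most $\vartheta$ and Lipschitz constants at most $5\vartheta$. Then there are controls $p,q$ and $X\in\mathcal A$, with $\|(X,p,q)\|\le\rho$, such that $v_j=\zeta(1+X_j)$ solves Eq. (7).*

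*Proof.* Substitution turns Eq. (7) into $\mathcal L(X,p,q)=-\mathcal N(X,p,q)$, where

$$\mathcal L_j=\zeta(X_j+p_j)-\zeta^{-1}(X_{j-1}-p_{j-1})+q_j,$$

$$\mathcal N_j=\zeta\big[A(1+X)+pX\big]_j+\zeta^{-1}\Big[\frac{A+X(X-p)}{1+X}\Big]_{j-1}+B_j. \tag{8}$$

The linear equation $\mathcal L=y$ is solved by

$$\begin{aligned}
X_{j,m}+\delta_{m0}\,p_j&=\sum_{s\ge0}y_{j-s,\,m+1+2s} &&(m\ge0),\\
X_{j,m}-\delta_{m0}\,p_j&=-\sum_{s\ge0}y_{j+1+s,\,m-1-2s} &&(m\le0),\\
q_j&=\sum_{s\in\mathbb Z}y_{j-s,\,2s}.
\end{aligned} \tag{9}$$

To check this, compare the coefficients of each power of $\zeta$; the sums telescope. The first two lines together determine $X_{j,0}$ and $p_j$.

For $m\ne0$, the coefficient $y_{\cdot,m}$ enters the norm of $(X,p,q)$ with total weight at most

$$1+R+\dots+R^{|m|-1}\le \frac{R^{|m|}}{R-1}.$$

For $m=0$ the weight is $1$. Hence Eq. (9) defines a right inverse $\mathcal L^{-1}$ of norm at most $1/(R-1)$.

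On the ball $\|(X,p,q)\|\le\rho\le1/20$, the two brackets in Eq. (8) have norms at most

$$(1+\rho)\vartheta+\frac{\rho^2}4\qquad\text{and}\qquad\frac{\vartheta+\rho^2}{1-\rho}.$$

Their Lipschitz constants are at most

$$5\vartheta(1+\rho)+\vartheta+\rho\qquad\text{and}\qquad\frac{5\vartheta+2\rho}{1-\rho}+\frac{\vartheta+\rho^2}{(1-\rho)^2}.$$

Using $R\le2$, we find

$$\|\mathcal N\|\le5.3\,\vartheta+2.7\rho^2<(R-1)\rho,\qquad \mathrm{Lip}\,\mathcal N\le31\vartheta+7\rho<0.6\,(R-1).$$

Thus $-\mathcal L^{-1}\mathcal N$ maps the ball into itself and contracts distances by the factor $0.6$. Its fixed point is the required solution. ∎

### E. The spectrum of the tuned chain

**Lemma 2.** *Suppose that the decimation is regular, that $a,b\in\mathcal A$ with $\|a-1\|\le1/2$, and that $v_j=\zeta(1+X_j)$ solves Eq. (7) with $\|X\|\le\rho=(R-1)/20$. Then $K=E([-2,2])$ is a metallic band.*

*Proof. Step 1: bounded waves.* Define $\phi_0=1$ and $\phi_{j+1}=v_j\phi_j$. Both $\phi(\zeta)$ and $\phi(\zeta^{-1})$ solve Eq. (5). Put

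$$w_j=\frac{v_j(\zeta^{-1})-v_j(\zeta)}{\zeta^{-1}-\zeta}=1+\sum_mX_{j,m}\frac{\zeta^{-m-1}-\zeta^{m+1}}{\zeta^{-1}-\zeta}.$$

The last quotient is zero for $m=-1$. Otherwise it equals $\pm(\zeta^l+\zeta^{l-2}+\dots+\zeta^{-l})$ with $l\le|m|$. On the annulus, therefore,

$$|w_j-1|\le\frac{\rho R^2}{R^2-1}\le\frac1{15}.$$

Constancy of the Wronskian gives

$$a_jw_j\,\phi_j(\zeta)\phi_j(\zeta^{-1})=a_0w_0. \tag{10}$$

On $|\zeta|=1$ we have $\phi_j(\zeta^{-1})=\overline{\phi_j(\zeta)}$. So $|\phi_j|$ lies there between two positive constants, uniformly in $j$ and $\zeta$.

On $|\zeta|=1/R$ we have $|v_j|\le(1+\rho)/R<1$. Hadamard's three circles theorem now gives

$$\Big|\frac{\phi_l(\zeta)}{\phi_j(\zeta)}\Big|\le Ce^{-\beta(\zeta)(l-j)},\qquad l\ge j, \tag{11}$$

with $\beta(\zeta)>0$ for $R^{-1}<|\zeta|<1$.

*Step 2: the spectrum.* For such $\zeta$, consider the symmetric matrix

$$G_{jl}=\frac{\phi_j(\zeta^{-1})\phi_l(\zeta)}{(\zeta^{-1}-\zeta)\,a_0w_0}=\frac{\phi_l(\zeta)/\phi_j(\zeta)}{(\zeta^{-1}-\zeta)\,a_jw_j},\qquad j\le l.$$

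It is bounded by Eq. (11), and direct substitution shows that it inverts $x-J$. By Eq. (6), the energies around $K$ belong to the resolvent set of $H$.

The matrix elements of the resolvent extend continuously to the interior of $K$ from above and from below. Near the endpoints they are $O(|x^2-4|^{-1/2})$, which excludes eigenvalues there. Thus $K$ carries no singular spectrum.

Put $\Psi_k=\Gamma\mu^{-1}\phi(e^{ik})$ and $E_k=E(2\cos k)$, and let $\Pi_K$ be the spectral projection on $K$. Stone's formula gives, for bounded $u$ and any two sites,

$$\langle n|u(H)\Pi_K|n'\rangle=\int_{-\pi}^{\pi}u(E_k)\,\Psi_k(n)\overline{\Psi_k(n')}\,\frac{\gamma\,dk}{2\pi a_0w_0}. \tag{12}$$

The weight is positive. For $0<k<\pi$ the solutions $\Psi_k$ and $\Psi_{-k}=\overline{\Psi_k}$ are independent, because their Wronskian in Eq. (5) has modulus $2a_0w_0\sin k$. This proves (a).

By Eqs. (10) and (11), $\Psi_{\pm k}$ are the limits of the solutions decaying to the right and to the left. Being bounded and independent, they bound the transfer matrices of Eq. (5) by $C/\sin k$. Within each cell, the pairs $(\psi_n,\psi_{n+1})$ and $(\phi_j,\phi_{j+1})$ are related by bounded maps in both directions. This proves (b).

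*Step 3: the dynamics.* By Eq. (12), a state with energies in $K$ evolves as

$$(e^{-iH\tau}\psi)(n)=\int_{-\pi}^{\pi} e^{-iE_k\tau}\Psi_k(n)\chi(k)\,dk$$

for some $\chi\in L^2$, and the map from $\chi$ to the state is bounded. At the cost of an arbitrarily small error, uniform in $\tau$, we may take $\chi$ smooth and supported away from $k=0,\pm\pi$. On its support $|dE_k/dk|$ is bounded below.

For $n$ in the $j$th cell, write $\Psi_k(n)=e^{i\Theta_j(k)}Y_n(k)$ with $\Theta_j=\arg\phi_j$. The phase $\Theta_j$ is a sum of $|j|$ terms $\pm\arg v_i$, so its first two derivatives are $O(|j|)$. By Eq. (10) and analyticity, $Y_n$ and $dY_n/dk$ are uniformly bounded.

If $V$ is small and $|n|\le V\tau$, the derivative of $\Theta_j-E_k\tau$ has modulus at least a constant times $\tau$. One integration by parts bounds the amplitude by $C/\tau$. The total weight on these sites is therefore $O(1/\tau)$, which proves (c). ∎

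## III. Results and discussions

Throughout this section $r_j=t_{2j}/t_{2j+1}$. When $\mu_j=1$, Eqs. (3) and (4) give

$$x-b_j=gf_{2j}-r_ja_j-a_{j-1}/r_{j-1}. \tag{13}$$

### A. An absolutely continuous band on any backbone

**Theorem 1.** *Let $K$ be any compact interval with $0<|K|\le t_-/10$, and let $E_0$ be its center. For every sufficiently large $L$, one can attach one dot to each site, with level $E_0+L$ or $E_0-L$, so that $K$ is a metallic band.*

*Proof.* Take

$$\delta=|K|/4,\qquad x=(E-E_0)/\delta,\qquad g=1/\delta,\qquad\mu_j=1,\qquad R=2.$$

Then $\rho=0.05$ and $\vartheta=0.008$. Attach to site $n$ a dot of strength $c_n=h_n+\epsilon_n-E_0$, where

$$h_{2j+1}=\frac{t_{2j}t_{2j+1}}{\delta(1+p_j)},\qquad h_{2j}=\delta\Big[r_j(1+p_j)+\frac{1+p_{j-1}}{r_{j-1}}-q_j\Big]. \tag{14}$$

By Eq. (2), $f_n=h_n+\delta x+O(1/L)$. The error is $O(1/L)$ both in the norm of $\mathcal A$ and in its Lipschitz constant with respect to the controls.

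First omit this error, and put $\theta_j=\delta^2/(t_{2j}t_{2j+1})$. Equations (3), (4) and (13) give $a_j=1+p_j+A_j$ and $b_j=q_j+B_j$, with

$$A_j=-\frac{\theta_j(1+p_j)^2x}{1+\theta_j(1+p_j)x},\qquad B_j=r_jA_j+\frac{A_{j-1}}{r_{j-1}}.$$

The ratios $r_j$ may be very large or very small, but they enter only through

$$r_j\theta_j=\frac{\delta^2}{t_{2j+1}^2},\qquad \frac{\theta_j}{r_j}=\frac{\delta^2}{t_{2j}^2}.$$

These two numbers and $\theta_j$ itself are at most $1/1600$. Since $\|x\|=4$,

$$\|A\|,\ \|B\|\le\frac2{1600}\cdot\frac{4\,(1.05)^2}{1-4.2/1600}<0.006.$$

Differentiating in $p$ gives Lipschitz constants below $0.011$. These bounds are strictly smaller than $\vartheta$ and $5\vartheta$.

Restoring the omitted error changes them by $O(1/L)$, so Lemma 1 applies for large $L$. On the ellipse, the dot levels are far away and $f_{2j+1}$ is bounded away from zero. The decimation is therefore regular, and Lemma 2 completes the proof. ∎

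The theorem holds for every individual backbone. In particular, it holds for every realization of independent site and bond disorder with the stated bounds. The strength of the disorder affects the required $L$ and the couplings, but not the guaranteed bandwidth.

### B. Two wide subbands

**Theorem 2.** *Let $E_0$ be real, and let $0<E_1<E_2$ satisfy*

$$E_2^2-E_1^2<4t_-^2,\qquad \frac{E_2^2+E_1^2}{E_2^2-E_1^2}>\frac{t_+}{t_-}. \tag{15}$$

*One can attach two dots to each site so that both intervals of the set $E_1\le|E-E_0|\le E_2$ are metallic bands.*

*Proof.* Shift the energy so that $E_0=0$. Put

$$\Delta=\frac{E_2^2-E_1^2}{4},\qquad \Lambda=\frac{E_1^2+E_2^2}{2\Delta},\qquad x=\frac{E^2}{\Delta}-\Lambda,\qquad g=\frac E\Delta,\qquad\mu_j=1.$$

The hypotheses say that $\Delta<t_-^2$ and $\Lambda>2t_+/t_-\ge2$. Choose $R\in(1,2]$ with $2R<\Lambda$. By the binomial series, $\mathcal E=\sqrt{\Delta(\Lambda+x)}$ and $1/\mathcal E$ belong to $\mathcal A$. The two bands correspond to $E=\pm\mathcal E$.

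To control both bands we use four small real sequences, through

$$p_j=p_j^0+p_j^1/E,\qquad q_j=q_j^0+q_j^1/E.$$

*Odd sites.* Two dots with levels $\pm L$ and couplings $\lambda_\pm^2=(\nu L^2\pm cL)/2$ add $(c+\nu E)/(1-E^2/L^2)$ to $f_n$. At $n=2j+1$ choose

$$\nu=\frac{t_{2j}t_{2j+1}}{\Delta}(1-p_j^0)-1,\qquad c=\epsilon_{2j+1}-\frac{t_{2j}t_{2j+1}}{\Delta}\,p_j^1.$$

For small controls, $\nu$ has a positive lower bound. Hence $\lambda_\pm^2>0$ for large $L$. We obtain

$$f_{2j+1}=\frac{t_{2j}t_{2j+1}}\Delta\,E(1-p_j)+O(L^{-2}).$$

Therefore $a_j=1+p_j+A_j$, with $A_j=p_j^2/(1-p_j)+O(L^{-2})$.

*Even sites.* The first dot has detuning $L$ and strength $\epsilon_{2j}$. The second has level $e_j$ and coupling $\lambda^2=\Delta z_j$. We define $z_j$ and $e_j$ by matching the coefficients of $1$ and $1/E$ in

$$z_j\Big(1+\frac{e_j}{E}\Big)=\Lambda+q_j-r_j(1+p_j)-\frac{1+p_{j-1}}{r_{j-1}}.$$

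At zero controls, $z_j\ge\Lambda-2t_+/t_->0$ and $e_j=0$. So for small controls the coupling is real, and $e_j$ is of the order of the controls.

We have $f_{2j}=E-\Delta z_j/(E-e_j)+O(1/L)$. Equation (13) gives $b_j=q_j+B_j$, with

$$B_j=\frac{z_j(e_j/E)^2}{1-e_j/E}+r_jA_j+\frac{A_{j-1}}{r_{j-1}}+O(1/L).$$

*The fixed point.* We must solve $\mathcal L=-\mathcal N$ on both bands with the same four controls. Given right-hand sides $y^\pm$, set

$$(X^0,p^0,q^0)=\mathcal L^{-1}\frac{y^++y^-}{2},\qquad (X^1,p^1,q^1)=\mathcal L^{-1}\frac{\mathcal E\,(y^+-y^-)}{2}.$$

Since $\mathcal L$ commutes with multiplication by $1/\mathcal E$, the choice $X^\pm=X^0\pm X^1/\mathcal E$ solves $\mathcal L=y^\pm$ on the respective bands. This is a bounded right inverse for the joint problem.

On a ball of small radius $\rho'$ in the six unknowns, Eq. (8) gives

$$\|\mathcal N\|=O(\rho'^2+1/L),\qquad \mathrm{Lip}\,\mathcal N=O(\rho'+1/L).$$

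Choose $\rho'$ small and then $L$ large. As in Lemma 1, the iteration maps the ball into itself and is a contraction. We may also arrange that $\|X^\pm\|\le\rho$ and $\|a-1\|\le1/2$.

On both ellipses, $E$, $E-e_j$ and $f_{2j+1}$ are bounded away from zero. Hence the decimation is regular, and Lemma 2 applies to each band. ∎

The total width $2(E_2-E_1)$ allowed by Eq. (15) can be made arbitrarily close to

$$2\sqrt{2t_-}\,\big(\sqrt{t_++t_-}-\sqrt{t_+-t_-}\big),$$

which tends to $4t_-$ as $t_+/t_-\to1$.

For uniform hopping $t$, we may take $E_0=0$, $E_2=2t$ and any $E_1\in(0,2t)$. Thus, **for any bounded site disorder, the dots restore the whole clean band $[-2t,2t]$ except for an arbitrarily small central window.**

### C. Weakly coupled dots and the Fibonacci chain

The preceding constructions use strongly coupled dots on every site. Neither feature is needed for a narrow band.

Let $\mathcal D=\{n_i\}_{i\in\mathbb Z}$ be an increasing sequence of sites with bounded gaps. Write $H_{(n,n')}$ for the restriction of $H_0$ to the sites strictly between $n$ and $n'$. We call $E_0$ *nonresonant* if it stays a positive distance, uniformly in $i$, from the eigenvalues of $H_{(n_i,n_{i+1})}$ and $H_{(n_{i-1},n_{i+1})}$. Every energy above the spectrum of $H_0$ is nonresonant.

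**Theorem 3.** *Let $E_0$ be nonresonant. There is $\kappa>0$ such that, for all sufficiently small $\eta>0$, one can attach one dot to each site of $\mathcal D$ so that $[E_0-2\kappa\eta,\,E_0+2\kappa\eta]$ is a metallic band. The dot levels are $E_0\pm\eta$, and the couplings are $O(\sqrt\eta)$ uniformly along the chain. If $E_0$ lies above the spectrum of $H_0$, all dots have the same level $E_0-\eta$.*

*Proof.* Attach to $n_i$ a dot of detuning $\eta$ and strength $c_i$. Decimating the sites outside $\mathcal D$ gives a chain of the form (1), with hoppings $\hat t_i(E)$ and diagonal terms

$$\hat f_i=d_i(E)+F_\eta(c_i).$$

Here $\hat t_i$ is the product of the hoppings from $n_i$ to $n_{i+1}$, divided by $\det(E-H_{(n_i,n_{i+1})})$. The quantity $1/d_i$ is the diagonal element of $(E-H_{(n_{i-1},n_{i+1})})^{-1}$ at $n_i$.

By nonresonance, $\hat t_i^{\pm1}$ and $d_i^{\pm1}$ are analytic and uniformly bounded on a fixed disc about $E_0$. In particular, $M_j=|d_{2j}(E_0)|$ lies between two positive constants.

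Put $x=(E-E_0)/\kappa\eta$, $g=1/\kappa$ and $R=2$. With all functions evaluated at $E_0$, choose

$$c_{2j+1}=-\frac{|\hat t_{2j}\hat t_{2j+1}|}{\kappa\sqrt{M_jM_{j+1}}\,(1+p_j)},$$

$$c_{2j}=-d_{2j}+\frac{\hat t_{2j}^2}{c_{2j+1}}+\frac{\hat t_{2j-1}^2}{c_{2j-1}}-\kappa M_jq_j.$$

For small $\kappa$, the sign of $c_{2j}$ is opposite to that of $d_{2j}(E_0)$, and $|c_{2j}|=M_j+O(\kappa)$.

For $|x|\le5$, Eq. (2) gives $F_\eta(c)=c+\kappa|c|x+O(\kappa^2|c|)$. The functions $d_i$ and $\hat t_i$ differ from their values at $E_0$ by $O(\kappa\eta)$. Hence $\hat f_{2j+1}=c_{2j+1}[1+O(\kappa)]$, and Eq. (3), applied to this chain, yields

$$\tilde t_j=\pm\kappa\sqrt{M_jM_{j+1}}\,(1+p_j)\,[1+O(\kappa)],\qquad \tilde f_j=\kappa M_j(x-q_j)+O(\kappa^2+\kappa\eta).$$

Take $\mu_j=\pm\sqrt{M_j}$, choosing the signs recursively so that $a_j$ is close to $+1$. Then $A=O(\kappa)$ and $B=O(\kappa+\eta)$.

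The signs of the $c_i$ do not depend on the controls. Each $A_j$ and $B_j$ is therefore analytic in $x$ and in the finitely many controls on which it depends. The same bounds hold for complex $|x|\le5$ and complex controls of modulus at most $1/2$. Since $\|x\|=4<5$, Cauchy's estimates transfer these bounds to the norms in $\mathcal A$ and to the Lipschitz constants.

Fix $\kappa$ small enough. For all small $\eta$, Lemma 1 applies. Each elimination above divides by a quantity bounded away from zero on the ellipse, so the decimation is regular and Lemma 2 applies.

Finally, $\lambda_i^2=\eta|c_i|=O(\eta/\kappa)$. If $E_0$ lies above the spectrum of $H_0$, then all $d_i(E_0)$ are positive. All $c_i$ are then negative, and every level equals $E_0-\eta$. ∎

In the Fibonacci chain the $\alpha$-sites have bounded gaps, and only finitely many different segments occur between them. So only finitely many energies are resonant.

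Theorem 3 therefore applies to the geometry of Ref. [1] for **all** site energies $\epsilon_\alpha,\epsilon_\beta,\epsilon_\gamma$ and **all** positive hoppings $t_L,t_S$. It produces a band around any energy outside a finite set. This includes $t_S<t_L$, where the condition $\lambda^2=t_S^2-t_L^2$ has no real solution.

### D. The transmission coefficient and its stability

Clamp a finite piece of the decorated chain between ideal leads whose band contains $E$ in its interior. The transmission coefficient is

$$T=\frac4{2+\|\mathsf M\|_{\rm HS}^2},$$

where $\mathsf M$ is the unimodular transfer matrix in the basis of cosine and sine waves of the leads. By property (b), in the interior of each band constructed above, $T$ has a positive lower bound **independent of the length of the sample**.

Now let all parameters have arbitrary small errors of size at most $\sigma$. At such an energy each one-site transfer matrix changes by $O(\sigma)$. Expand the product over $N$ sites in these changes, and bound every unperturbed block by (b). The norm of the product is then at most $C(1+C'\sigma)^N$, so

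$$T\ge C''e^{-2C'\sigma N}.$$

The transmission thus remains of order one up to lengths of order $1/\sigma$. We do not claim that the infinite chain keeps its absolutely continuous spectrum under such errors.

The tuning in Theorem 1 is also nearly local. Suppose that two backbones obey the same bounds and agree for $|n|\le N$, and tune both with the same $K$ and $L$. Then their dot strengths at sites $0$ and $1$ differ by an amount exponentially small in $N$.

To prove this, let $\|\cdot\|_\beta$ be the norm of $\mathcal A$ with the factor $e^{-\beta|j|}$ inserted in the supremum. It satisfies $\|yy'\|_\beta\le\|y\|\,\|y'\|_\beta$, and a shift by one cell has norm at most $e^\beta$. In Eq. (9), the shift in $j$ never exceeds the decrease in $|m|$. For $R=2$ this gives

$$\|\mathcal L^{-1}\|_\beta\le(2e^{-\beta}-1)^{-1}.$$

The map $\mathcal N$ couples only nearby cells. For small $\beta>0$, the iteration is therefore still a contraction in $\|\cdot\|_\beta$. The maps $\mathcal N$ of the two backbones differ only for $|j|\ge N/2-O(1)$. Their fixed points consequently differ by $O(e^{-\beta N/2})$ in this norm, and Eq. (14) gives the claim.

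## IV. The largest possible width and the role of the weakest bond

For undecorated chains it is known that the hoppings limit the size of the absolutely continuous, or reflectionless, spectrum [14,15]. The same limit holds with dots. We include the short argument in order to compare it with our results.

Let $S$ be a union of metallic bands. Cut the bond $t=t_n$, and let $m_\pm(z)$ be the diagonal elements of $(H_\pm-z)^{-1}$ at the ends of the two decorated half chains $H_\pm$. In terms of the solutions $\psi^\pm$ decaying to the right and to the left,

$$m_+=-\frac{\psi^+_{n+1}}{t\,\psi^+_n},\qquad m_-=-\frac{\psi^-_n}{t\,\psi^-_{n+1}}.$$

Property (b) gives $t^2m_+\overline{m_-}=1$ and $\operatorname{Im}m_\pm>0$ almost everywhere on $S$.

The functions

$$U_\pm=\frac{1+tm_\pm}{1-tm_\pm}$$

map the upper half plane to itself, and behave as $1-2t/z$ at infinity. They therefore have the exponential representation

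$$\log U_\pm(z)=\int\frac{\xi_\pm(E)\,dE}{E-z},\qquad \xi_\pm=\frac1\pi\arg U_\pm(E+i0)\in[0,1],$$

with $\int\xi_\pm\,dE=2t$.

On $S$ we have $U_-=-\overline{U_+}$, so that $\xi_++\xi_-=1$. Integrating gives $|S|\le4t_n$. Since the bond was arbitrary,

$$|S|\le4\inf_nt_n. \tag{16}$$

Take $t_-=\inf_n t_n$. For every backbone, the supremum of the total metallic width over all decorations by dots then lies between $t_-/10$ and $4t_-$. For uniform hopping, Theorem 2 shows that it equals $4t_-$, whatever the site energies.

The subbands $1\le|E|\le3$ found in Ref. [1] for $t_L=1$ and $t_S=2$ attain the bound (16). On that special backbone, the commuting construction is thus optimal, and gives wider bands than our general estimates.

## V. Conclusions

Side coupled dots can create an exact absolutely continuous band in every bounded tight binding chain whose hoppings are bounded away from zero. Commuting transfer matrices, a binary structure and correlations in the backbone are all unnecessary. The band can be placed at any energy, its states are extended and reflectionless, and transport in it is ballistic.

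The attainable width is set, up to a numerical factor, by the weakest bond alone. It is determined exactly when the hopping is uniform. In the Fibonacci geometry of Ref. [1], arbitrarily weak couplings produce a band for every choice of the backbone parameters.

We have made no statement about the spectrum outside the constructed bands, and the constant $1/10$ has not been optimized. The exact optimal width for a general sequence of hoppings remains open.
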